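\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\lsr}{\underline{\varrho}}
\newcommand{\PE}{\mathcal{P}\times\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\title[Lower spectral radius of low-rank pairs]{A short proof of Morris's theorem on the lower spectral radius of low-rank pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower spectral radius of a pair of matrices measures how slowly long products of the two matrices can grow. I.~D. Morris considered pairs of real $2\times 2$ matrices in which one matrix has rank one and is not nilpotent while the other has non-real eigenvalues. He divided these pairs into four classes, according to whether the lower spectral radius is continuous and whether a finite product realises it, and proved that every class is dense, that one is residual and that another has full Lebesgue measure. We give a short, self-contained proof of the whole theorem. The main step of the original proof, an inductive construction of continued fractions, is replaced by one explicit series, which also yields the exact value of the lower spectral radius of the resulting pairs.
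\end{abstract}

\maketitle

\section{Introduction}

The exponential growth rates of long products drawn from a finite family $\sA$ of square matrices lie between two extremes,
\[\overline{\varrho}(\sA):=\lim_{\ell\to\infty}\max_{A_i\in\sA}\|A_1\cdots A_\ell\|^{\frac1\ell}
\qquad\text{and}\qquad
\lsr(\sA):=\lim_{\ell\to\infty}\min_{A_i\in\sA}\|A_1\cdots A_\ell\|^{\frac1\ell}.\]
The first is the joint spectral radius of G.-C. Rota and G. Strang \cite{RoSt60}, and is a continuous function of the matrix entries. The second is the \emph{lower spectral radius}, and can be discontinuous. The book \cite{Ju09} is a general reference for both.

Write $\rho$ for the spectral radius of a single matrix. The family $\sA$ has the \emph{lower finiteness property} if $\lsr(\sA)=\rho(A_1\cdots A_\ell)^{1/\ell}$ for some $\ell\geq1$ and some $A_1,\ldots,A_\ell\in\sA$. J. Bochi and I.~D. Morris \cite{BoMo15} found an open set of pairs of real $2\times2$ matrices in which this property fails on a residual subset. They also showed that a conjecture of Bochi and B. Fayad \cite{BoFa06} would make $\lsr$ discontinuous at almost every point of that open set. Morris then obtained an unconditional description in a case where one of the matrices is singular.

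\begin{theorem}[Morris \cite{Mo17}]\label{th:main}
Let $\mathcal{P}$ consist of the real $2\times2$ matrices which have rank one and are not nilpotent, and let $\mathcal{E}$ consist of the real $2\times 2$ matrices whose eigenvalues are not real. Consider the following sets of pairs in $\PE$.
\begin{itemize}
\item $\U_1$: $\lsr$ is zero and continuous, and the lower finiteness property fails.
\item $\U_2$: $\lsr$ is zero and continuous, and the lower finiteness property holds.
\item $\U_3$: $\lsr$ is positive and discontinuous, and the lower finiteness property fails.
\item $\U_4$: $\lsr$ is positive and discontinuous, and the lower finiteness property holds.
\end{itemize}
These four sets cover $\PE$, and every one of them is dense in $\PE$. Moreover $\U_1$ is a countable intersection of dense open subsets of $\PE$, and $\U_4$ has full Lebesgue measure in the seven-dimensional manifold $\PE$.
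\end{theorem}

Continuity may refer either to $\lsr$ on the space $M_2(\R)^2$ of all pairs or to its restriction to $\PE$; the proof covers both readings. One consequence of the theorem is that the discontinuities of $\lsr$ in $M_2(\R)^2$ form a set of Hausdorff dimension at least $7$.

The purpose of this article is to give a short proof of Theorem \ref{th:main}. The difficult assertion is that $\U_3$ is dense. It calls for real numbers $x$ whose multiples $nx$ approach a given point modulo one at an exact exponential rate, while no single multiple achieves that rate. In \cite{Mo17} such numbers are built by choosing partial quotients inductively, subject to congruences and two-sided growth conditions. Here they are given by the formula
\[x=r+B^{-n_0}+B^{-n_1}+B^{-n_2}+\cdots,\qquad n_0=1,\quad n_{k+1}=yB^{n_k},\]
where $r$ and the target point $y$ are rational and $B$ is a large power of their common denominator. The only arithmetic needed is that a fraction with denominator $q$ is either an integer or at distance at least $1/q$ from every integer. For example, Proposition \ref{pr:explicit} shows that the pair
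\begin{equation}\label{eq:example}
\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}\cos\pi x&-\sin\pi x\\ \sin\pi x&\cos\pi x\end{pmatrix},\qquad
x=8^{-1}+8^{-4}+8^{-2048}+\cdots,
\end{equation}
in which $n_{k+1}=\frac12 8^{n_k}$, has lower spectral radius exactly $1/8$ and lacks the lower finiteness property.

Several ingredients come from earlier work. The reduction to the products $HR^n$, the use of semicontinuity and of the Baire and Borel--Cantelli arguments, and the idea of taking the target point to be rational are all from \cite{Mo17}. Sections \ref{se:prelim}--\ref{se:measure} and \ref{se:proof} are shortened forms of arguments given there. The formula for $\lsr$ in Lemma \ref{le:formula} also appears, in essentially the same form, in the work of C.~P. Dettmann and C. Zhang \cite{DeZh25}, who analyse it by continued fractions and show that the angles for which the finiteness property fails have Hausdorff dimension zero. Our series is of the classical Liouville type. Its closest relatives are the sums of reciprocals of power towers used by J. Sondow \cite[Theorem 4]{So04} to prescribe the exponential rate at which a number can be approximated by rationals. Sondow's estimates are homogeneous and concern large denominators. Lemma \ref{le:series} is an inhomogeneous variant whose lower bound holds for every $n\geq1$, as the application requires. None of the results of these papers is assumed below.

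In \S\ref{se:prelim} we express $\lsr$ in terms of a single sequence of real numbers. We study the zeros of $\lsr$ in \S\ref{se:zeros}, the set $\U_4$ in \S\ref{se:measure} and the set $\U_3$ in \S\ref{se:series}. The theorem is deduced in \S\ref{se:proof}.

\section{Preliminaries}\label{se:prelim}

In this section we attach four real parameters to each pair in $\PE$ and compute the lower spectral radius from them. We first recall that for any pair $\sA$
\begin{equation}\label{eq:inf}
\lsr(\sA)=\inf_W\|W\|^{\frac1\ell}=\inf_W\rho(W)^{\frac1\ell},
\end{equation}
where $W$ runs over all products of elements of $\sA$ and $\ell\geq1$ is the length of $W$. The first equality is Fekete's lemma, since the least norm of a product of length $\ell$ is submultiplicative in $\ell$. Applying it to the powers of $W$ and using Gelfand's formula gives $\lsr(\sA)\leq\rho(W)^{1/\ell}\leq\|W\|^{1/\ell}$, and hence the second.

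Let $\mathcal{J}$ be the smooth surface of real $2\times2$ matrices with trace $0$ and determinant $1$. Each $J\in\mathcal{J}$ satisfies $J^2=-I$, so that $e^{\theta J}=(\cos\theta)I+(\sin\theta)J$. If $R\in\mathcal{E}$ has eigenvalues $se^{\pm i\pi x}$, where $s>0$ and $0<x<1$, then the matrix $J:=(s^{-1}R-(\cos\pi x)I)/\sin\pi x$ belongs to $\mathcal{J}$ and
\begin{equation}\label{eq:R}
R=se^{\pi xJ}.
\end{equation}
Thus $(s,J,x)\mapsto se^{\pi xJ}$ is a diffeomorphism from $(0,\infty)\times\mathcal{J}\times(0,1)$ onto $\mathcal{E}$.

A matrix $H\in\mathcal{P}$ has nonzero trace, so the sinusoid
\[t\mapsto\tr\left(He^{\pi tJ}\right)=\tr(H)\cos\pi t+\tr(HJ)\sin\pi t\]
does not vanish at $t=0$. There are therefore unique $c>0$ and $y\in(0,1)$ with
\begin{equation}\label{eq:H}
\left|\tr\left(He^{\pi tJ}\right)\right|=cs\,|\sin\pi(t-y)|\qquad\text{for all }t\in\R.
\end{equation}
We call $(s,c,x,y)$ the \emph{parameters} of $(H,R)$. Note that $c$ and $y$ depend only on $H$, $s$ and $J$. The last two parameters can be varied freely:

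\begin{lemma}\label{le:move}
Let $(H,R)\in\PE$ have parameters $(s,c,x,y)$. For every $(x',y')\in(0,1)^2$ there is a pair in $\PE$ with parameters $(s,c,x',y')$, and this pair tends to $(H,R)$ as $(x',y')\to(x,y)$.
\end{lemma}

\begin{proof}
Take $H':=He^{\pi(y-y')J}$ and $R':=se^{\pi x'J}$. Then $H'$ has rank one, and \eqref{eq:H} gives $|\tr(H'e^{\pi tJ})|=cs|\sin\pi(t-y')|$ for all $t$. In particular $\tr H'\neq0$.
\end{proof}

For a pair with parameters $(s,c,x,y)$ we define
\[f_n:=\big(c\,|\sin\pi(nx-y)|\big)^{\frac1{n+1}}\quad(n\geq0),\qquad F:=\{1,f_0,f_1,f_2,\ldots\}.\]
A singular $2\times2$ matrix has spectral radius equal to the modulus of its trace, so \eqref{eq:R} and \eqref{eq:H} give
\begin{equation}\label{eq:fn}
\rho(HR^n)=|\tr(HR^n)|=(sf_n)^{n+1}.
\end{equation}
In particular each $f_n$ is a continuous function on $\PE$. We will estimate it by the elementary inequalities
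\begin{equation}\label{eq:sin}
2c\dist(nx-y,\Z)\leq f_n^{n+1}\leq\pi c\dist(nx-y,\Z).
\end{equation}

\begin{lemma}\label{le:formula}
Let $(H,R)\in\PE$. Then $\lsr(H,R)=s\inf F$, and $(H,R)$ has the lower finiteness property if and only if $F$ has a least element.
\end{lemma}

\begin{proof}
Let $S$ be the set of numbers $\rho(W)^{1/\ell}$ in \eqref{eq:inf}. The products $R$ and $HR^n$ show that $sF\subseteq S$. It therefore suffices to prove that each element of $S$ is greater than or equal to some element of $sF$, for then the two sets have the same infimum, and it is attained in both or in neither.

If $W=R^\ell$ then $\rho(W)^{1/\ell}=s$. Any other product can be permuted cyclically, without changing its spectral radius, into the form $W=HR^{m_1}\cdots HR^{m_k}$, where $m_i\geq0$ and $\ell=\sum_i(m_i+1)$. Writing $H=uv^{T}$ with column vectors $u,v$, we have
$\tr W=\prod_i v^TR^{m_i}u=\prod_i\tr(HR^{m_i})$.
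Since $W$ is singular, \eqref{eq:fn} gives
\[\rho(W)=\prod_{i=1}^k(sf_{m_i})^{m_i+1}\geq\Big(s\min_i f_{m_i}\Big)^{\ell}.\qedhere\]
\end{proof}

\section{On the zeros of the lower spectral radius}\label{se:zeros}

In this section we show that the zeros of $\lsr$ are dense, and that they are its only points of continuity in $\PE$.

\begin{lemma}\label{le:zeros}
The pairs which satisfy $\lsr(H,R)=0$ and have the lower finiteness property are dense in $\PE$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:formula} these are the pairs for which some $f_n$ vanishes. For fixed $y$ this happens whenever $x=(y+j)/n$ with $j\in\Z$ and $n\geq1$. Such $x$ are dense in $(0,1)$, and Lemma \ref{le:move} completes the proof.
\end{proof}

\begin{lemma}\label{le:cont}
The function $\lsr$ is upper semicontinuous on $M_2(\R)^2$. It is continuous at each of its zeros, and its restriction to $\PE$ is discontinuous wherever it is positive.
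\end{lemma}

\begin{proof}
By \eqref{eq:inf}, $\lsr$ is an infimum of continuous functions. It is therefore upper semicontinuous and, being non-negative, continuous at its zeros. The last assertion holds because the zeros are dense in $\PE$.
\end{proof}

\section{Behaviour of almost every pair}\label{se:measure}

We next show that for almost every pair only finitely many of the numbers $f_n$ matter.

\begin{proposition}\label{pr:measure}
Lebesgue almost every pair in $\PE$ has positive lower spectral radius and has the lower finiteness property.
\end{proposition}

\begin{proof}
By Lemma \ref{le:formula} we must show that $F$ almost always has a positive least element. This is a Borel condition, since the $f_n$ are continuous. By Fubini's theorem in the coordinates $(H,s,J,x)$, we may fix $H$, $s$ and $J$, and hence also $c$ and $y$, and prove it for almost every $x\in(0,1)$.

For $n\geq1$ the set of $x\in(0,1)$ with $\dist(nx-y,\Z)<n^{-2}$ has measure at most $2n^{-2}$. By the Borel--Cantelli lemma almost every $x$ lies in only finitely many of these sets, and then $\liminf_{n\to\infty} f_n\geq1$ by \eqref{eq:sin}. After discarding countably many further values of $x$, we also have $f_n>0$ for every $n\geq0$. If no $f_n$ is less than $1$, then $1$ is the least element of $F$. If some $f_m$ is less than $1$, then only finitely many $n$ satisfy $f_n\leq f_m$, and the smallest of these $f_n$ is the least element of $F$.
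\end{proof}

\section{Explicit pairs without the lower finiteness property}\label{se:series}

In this section we construct a dense set of pairs for which the infimum of $F$ is positive and is not attained. Let $r$ and $y$ be rational numbers with $0<y<1$, and let $b\geq2$ be a common denominator for them. Let $B$ be a power of $b$ such that $B\geq b^2$ and $yB\geq4$, and define
\begin{equation}\label{eq:series}
n_0:=1,\qquad n_{k+1}:=yB^{n_k},\qquad x:=r+\sum_{k=0}^\infty B^{-n_k}.
\end{equation}
Since $B\geq4$ and $n\leq2^{n-1}$, we have
\begin{equation}\label{eq:growth}
4n^2\leq4B^{n-1}\leq yB^n\qquad\text{for every integer }n\geq1.
\end{equation}
The $n_k$ are therefore strictly increasing integers, and $0<x-r\leq2/B$.

\begin{proposition}\label{pr:explicit}
Let $x$, $y$ and $B$ be as above, and let $(H,R)\in\PE$ have parameters $(s,c,x,y)$, where $c\sin\pi y>1/B$. Then $\lsr(H,R)=s/B$, and $(H,R)$ does not have the lower finiteness property.
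\end{proposition}

The example \eqref{eq:example} is the case $s=c=1$, $r=0$, $y=1/2$, $b=2$, $B=8$. The proposition rests on the following two estimates.

\begin{lemma}\label{le:series}
The number $x$ defined by \eqref{eq:series} satisfies
\begin{align}
\dist(nx-y,\Z)&\geq\tfrac12B^{-n}&&\text{for every }n\geq1,\label{eq:lower}\\
\dist(n_kx-y,\Z)&\leq2n_kB^{-n_k}&&\text{for every }k\geq1.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Fix $k\geq0$, put $q:=B^{n_k}$ and $N:=n_{k+1}=yq$, and let $n_k\leq n\leq N$. Write
\[r+B^{-n_0}+\cdots+B^{-n_k}=\frac pq.\]
Multiplying by $q$ turns the last term on the left into $1$ and every other term into a multiple of $b$, so $p$ is an integer congruent to $1$ modulo $b$. Hence $p$ is coprime to $q$, and $y(p-1)$ is an integer. It follows that
\[nx-y=\frac{(n-N)p}{q}+y(p-1)+n\Big(x-\frac pq\Big)\equiv\frac{(n-N)p}{q}+\varepsilon\pmod 1,\]
where $\varepsilon:=n(x-p/q)$. The tail $x-p/q$ of the series is at most $2B^{-N}$, so \eqref{eq:growth} gives
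\[0<\varepsilon\leq2NB^{-N}\leq\frac{y}{2N}=\frac1{2q}.\]
Taking $n=N$ proves \eqref{eq:upper} for the index $k+1$. If $n<N$ then $0<N-n<q$, so $(n-N)p/q$ is not an integer, and
\[\dist(nx-y,\Z)\geq\frac1q-\frac1{2q}=\tfrac12B^{-n_k}\geq\tfrac12B^{-n}.\]
Every $n\geq1$ satisfies $n_k\leq n<n_{k+1}$ for some $k\geq0$, so \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:explicit}]
By hypothesis $c\geq c\sin\pi y=f_0>1/B$. For $n\geq1$, \eqref{eq:sin} and \eqref{eq:lower} give
\[f_n^{n+1}\geq cB^{-n}>B^{-(n+1)}.\]
Thus every element of $F$ is strictly greater than $1/B$. On the other hand, \eqref{eq:sin} and \eqref{eq:upper} give
\[f_{n_k}\leq\frac1B\,(2\pi cBn_k)^{\frac1{n_k+1}}\longrightarrow\frac1B\qquad\text{as }k\to\infty.\]
The infimum of $F$ is therefore $1/B$ and is not attained. Now apply Lemma \ref{le:formula}.
\end{proof}

\begin{corollary}\label{co:dense}
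The pairs which have positive lower spectral radius and lack the lower finiteness property are dense in $\PE$.
\end{corollary}

\begin{proof}
Given a pair with parameters $(s,c,\tilde x,\tilde y)$, choose rational numbers $r,y\in(0,1)$ close to $\tilde x,\tilde y$, with common denominator $b$. If $B$ is a sufficiently large power of $b$, then $B\geq b^2$, $yB\geq4$ and $c\sin\pi y>1/B$, and the number $x$ in \eqref{eq:series} lies in $(0,1)$ and is as close to $r$ as we wish. Lemma \ref{le:move} provides a pair with parameters $(s,c,x,y)$ close to the given pair, and Proposition \ref{pr:explicit} applies to it.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

By Lemma \ref{le:cont}, a pair in $\PE$ is a point of continuity of $\lsr$ exactly when it is a zero of $\lsr$. The continuity conditions in the definitions of the sets $\U_i$ are thus automatic, and the four sets cover $\PE$. Lemma \ref{le:zeros} shows that $\U_2$ is dense, and Corollary \ref{co:dense} shows that $\U_3$ is dense. By Proposition \ref{pr:measure} the set $\U_4$ has full Lebesgue measure, so it too is dense.

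By Lemma \ref{le:formula}, a pair belongs to $\U_1$ if and only if its lower spectral radius is zero and no $f_n$ vanishes. That is, as subsets of $\PE$,
\[\U_1=\bigcap_{k=1}^\infty\left\{\lsr<\tfrac1k\right\}\ \cap\ \bigcap_{n=0}^\infty\left\{f_n>0\right\}.\]
Each set in the first family is open by upper semicontinuity, and is dense because it contains $\U_2$. Each set in the second family is open by continuity of $f_n$, and is dense because it contains $\U_4$. So $\U_1$ is a countable intersection of dense open subsets of the manifold $\PE$, and Baire's theorem shows that it is dense. \qed

\end{document}
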